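\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[top=2.2cm,bottom=2.8cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of exponential decay of transverse correlations\\ for $O(N)$ spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lees and Taggi showed that transverse correlations in the Spin $O(N)$ model decay exponentially on any graph of bounded degree, for every $N\geq 2$, every temperature and every external field $h\neq 0$. We give a self-contained proof of about one page. It uses one integration by parts and one sign symmetry, and needs no random path representation, cluster expansion or Lee-Yang theorem. The constants are explicit and independent of $N$, and the rate of decay obtained as $h\to0$ improves from order $h^2$ to order $|h|$.
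\end{abstract}

\section{Introduction}

In the Spin $O(N)$ model each vertex of a graph carries a unit vector of $\R^N$, and neighbouring vectors tend to align. An external magnetic field of intensity $h$ singles out one direction, and correlations between spin components orthogonal to this direction are called \emph{transverse}. Without a field they need not decay at low temperature. Lees and Taggi \cite{LT} proved that an arbitrarily weak field makes them decay exponentially, for all $N\geq2$. This paper gives an elementary proof of their theorem.

For $N\leq 3$, exponential decay on $\mathbb{Z}^d$ can be derived from the Lee-Yang theorem. This approach goes back to Penrose and Lebowitz \cite{PL}. Fr\"ohlich and Rodr\'iguez \cite{FR1,FR2} combine analyticity in $h$ with a large-field cluster expansion and the maximum principle. They obtain a rate of order $|h|$, and they also treat truncated longitudinal correlations, which we do not consider. For $N\geq4$ we know of no Lee-Yang theorem on general graphs (see \cite{Koz} for the chain with even $N$). The proof in \cite{LT} instead represents the model by coloured random paths. It then requires a colour-switch identity, tail bounds on local times, an exploration procedure and a stochastic domination argument. Random loops had earlier been used for the quantum analogue of the problem in \cite{BU}.

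We work directly with the spins, using a \emph{local Ward identity}, that is, an integration by parts along site-dependent rotations. Driessler, Landau and Perez \cite{DLP} and Aizenman and Simon \cite{AS} used such identities to prove mean-field bounds on the critical temperature and, in \cite{AS}, a mass gap above the mean-field temperature. Also close to our argument is the work of Bauerschmidt, Helmuth and Swan \cite{BHS}. They derive random walk isomorphism theorems from Ward identities and deduce exponential decay of correlations, in particular for spins confined to a \emph{hemisphere}. On the whole sphere we combine the Ward identity with a form of the first Griffiths inequality \cite{Gri,Gin} and with an exponential weight in the manner of Combes and Thomas \cite{CT}. All three tools are classical. Our contribution is the observation that together they prove the theorem of \cite{LT}.

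\subsection{Model and main result}

Let $\Gcal=(\Vcal,\Ecal)$ be a finite simple graph and let $N\geq2$ be an integer. Configurations are the elements $\varphi=(\varphi_u)_{u\in\Vcal}$ of $(\mathbb{S}^{N-1})^{\Vcal}$, and $\dd\varphi$ is the product of the uniform measures on the spheres. For $\beta\geq0$ and $h\in\R$ the hamiltonian and the expectation are
\begin{equation}\label{eq:model}
H(\varphi)=-\beta\sum_{\{u,v\}\in\Ecal}\varphi_u\cdot\varphi_v-h\sum_{u\in\Vcal}\varphi^N_u,
\qquad
\langle f\rangle_{\Gcal,N,\beta,h}=\frac{\int f\,e^{-H}\,\dd\varphi}{\int e^{-H}\,\dd\varphi}.
\end{equation}
We write $S^i_u(\varphi):=\varphi^i_u$ for the $i$-th component of the spin at $u$.

\begin{thm}\label{thm:main}
Let $\Gcal$ be an infinite simple graph with degrees at most $d^*<\infty$. Let $N\geq2$, $\beta\geq0$ and $h\neq0$, and set
\begin{equation}\label{eq:constants}
c_0:=\log\Big(1+\frac{|h|}{1+2\beta d^*}\Big),\qquad C_0:=\frac{2}{|h|}.
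\end{equation}
Then, for every finite subgraph $\Gcal_L=(\Vcal_L,\Ecal_L)$ of $\Gcal$ and all $x,y\in\Vcal_L$,
\begin{equation}\label{eq:main}
0\leq\langle S^1_xS^1_y\rangle_{\Gcal_L,N,\beta,h}\leq C_0\,e^{-c_0\,d_{\Gcal}(x,y)}.
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{LT}, including its last assertion that the rate can be chosen to be $O(h^2)$ as $h\to0$. Indeed, \eqref{eq:main} remains true with $\min\{c_0,h^2\}$ in place of $c_0$, and this minimum equals $h^2$ for small $|h|$.

\subsection{Proof method}

We rotate each spin $\varphi_u$ in the plane of its first and last components, by an infinitesimal angle proportional to a weight $a_u$. If $a$ is constant the interaction is unchanged, and we get the familiar sum rule $h\sum_u\langle S^1_xS^1_u\rangle=\langle S^N_x\rangle$. If $a$ varies, each edge adds terms of the form $\beta(a_v-a_u)\langle S^1_xS^1_uS^N_v\rangle$. A sign symmetry bounds this three-point function by the two-point function $\langle S^1_xS^1_u\rangle$. Hence, when $a$ is a slowly varying exponential, the new terms can be absorbed into the left-hand side. The resulting weighted sum rule gives the theorem.

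\paragraph{Organisation.}
Section \ref{sect:lemmas} contains the sign inequality and the Ward identity. In Section \ref{sect:proof} we deduce Theorem \ref{thm:main}, and then treat non-homogeneous couplings and the truncated models of \cite{LT}.

\subsubsection*{Notation}
\begin{center}
\begin{tabular}{ll}
$\langle\,\cdot\,\rangle$ & the expectation \eqref{eq:model} on the finite graph under consideration\\
$\sum_u$ & the sum over the vertices of that graph\\
$\sum_{v\sim u}$ & the sum over the neighbours $v$ of $u$ in that graph\\
$d_{\Gcal}(x,y)$ & the graph distance in $\Gcal$, with the convention $e^{-\infty}=0$
\end{tabular}
\end{center}

\section{A sign inequality and a Ward identity}\label{sect:lemmas}

In this section we fix a finite simple graph $(\Vcal,\Ecal)$, together with $N\geq2$, $\beta\geq0$ and $h\in\R$. The first lemma is proved by the usual expansion argument for the first Griffiths inequality.

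\begin{lem}[\textbf{Sign inequality}]\label{lem:sign}
For all $x,u,v\in\Vcal$, not necessarily distinct,
\[
\big|\langle S^1_xS^1_uS^N_v\rangle\big|\leq\langle S^1_xS^1_u\rangle .
\]
In particular, $\langle S^1_xS^1_u\rangle\geq0$.
\end{lem}

\begin{proof}
We show that $\langle S^1_xS^1_u(1\pm S^N_v)\rangle\geq0$ for both signs. Put
\[
K:=\beta\sum_{\{z,z'\}\in\Ecal}\varphi^1_z\varphi^1_{z'},\qquad W:=(1\pm\varphi^N_v)\,e^{-H-K}.
\]
Then $W\geq0$, and $W$ involves only the components $2,\dots,N$. Expand $\varphi^1_x\varphi^1_u\,e^{K}$ as a uniformly convergent series of monomials $\prod_z(\varphi^1_z)^{n_z}$ with non-negative coefficients. If some $n_z$ is odd, the integral of the monomial against $W\,\dd\varphi$ vanishes, because this measure is invariant under the reflection $\varphi^1_z\mapsto-\varphi^1_z$ at the single vertex $z$. If every $n_z$ is even, the monomial is non-negative. Hence $\int\varphi^1_x\varphi^1_u\,e^{K}\,W\,\dd\varphi\geq0$, as required.
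\end{proof}

The second lemma uses the continuous symmetry.

\begin{lem}[\textbf{Ward identity}]\label{lem:ward}
For every $a\in\R^{\Vcal}$ and $x\in\Vcal$,
\begin{equation}\label{eq:ward}
h\sum_u a_u\langle S^1_xS^1_u\rangle
=a_x\langle S^N_x\rangle+\beta\sum_u\sum_{v\sim u}(a_v-a_u)\,\langle S^1_xS^1_uS^N_v\rangle .
\end{equation}
\end{lem}

\begin{proof}
For $t\in\R$, apply at every vertex $u$ the rotation
\[
(\varphi^1_u,\varphi^N_u)\mapsto\big(\varphi^1_u\cos(ta_u)+\varphi^N_u\sin(ta_u),\ \varphi^N_u\cos(ta_u)-\varphi^1_u\sin(ta_u)\big),
\]
leaving the other components fixed. For a smooth function $f$, let $Df$ be the derivative at $t=0$ of $f$ evaluated at the rotated configuration. Rotations preserve $\dd\varphi$, so $\int Df\,\dd\varphi=0$. We have $D\varphi^1_u=a_u\varphi^N_u$ and $D\varphi^N_u=-a_u\varphi^1_u$, and therefore
\begin{equation}\label{eq:edge}
D(\varphi_u\cdot\varphi_v)=(a_v-a_u)\,\varphi^1_u\varphi^N_v+(a_u-a_v)\,\varphi^1_v\varphi^N_u .
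\end{equation}
It follows that
\[
D\big(\varphi^1_x\,e^{-H}\big)=\Big(a_x\varphi^N_x+\beta\sum_u\sum_{v\sim u}(a_v-a_u)\,\varphi^1_x\varphi^1_u\varphi^N_v-h\sum_ua_u\,\varphi^1_x\varphi^1_u\Big)e^{-H}.
\]
Integrating gives \eqref{eq:ward}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and extensions}\label{sect:proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sect:mainproof}

We work on $\Gcal_L$. Fix $x,y\in\Vcal_L$ and define
\[
a_u:=e^{-c_0\,d_{\Gcal}(u,y)},\qquad \Sigma:=\sum_ua_u\langle S^1_xS^1_u\rangle .
\]
This is a finite sum, and its terms are non-negative by Lemma \ref{lem:sign}. If $v\sim u$, then $e^{-c_0}a_u\leq a_v\leq e^{c_0}a_u$, so that $|a_v-a_u|\leq(e^{c_0}-1)\,a_u$. Take absolute values in \eqref{eq:ward}. Using $|S^N_x|\leq1$ and Lemma \ref{lem:sign}, and then the definition of $c_0$, we obtain
\begin{equation}\label{eq:absorb}
|h|\,\Sigma\;\leq\;a_x+\beta d^*(e^{c_0}-1)\,\Sigma\;\leq\;a_x+\frac{|h|}{2}\,\Sigma .
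\end{equation}
Since $a_y=1$, we conclude that
\[
0\leq\langle S^1_xS^1_y\rangle\leq\Sigma\leq\frac{2}{|h|}\,a_x=C_0\,e^{-c_0\,d_{\Gcal}(x,y)}.
\]
The theorem is proved. \qed

\subsection{Extensions}\label{sect:extensions}

\paragraph{A summed bound.}
If $\Gcal$ is connected, \eqref{eq:absorb} holds equally for the weight $a_u=e^{c_0d_{\Gcal}(x,u)}$. This gives
\[
\sum_{u\in\Vcal_L}e^{c_0\,d_{\Gcal}(x,u)}\,\langle S^1_xS^1_u\rangle_{\Gcal_L,N,\beta,h}\leq\frac{2}{|h|}.
\]
Thus the sum of the correlations over all vertices at distance $n$ from $x$ is exponentially small in $n$, even on graphs of exponential growth.

\paragraph{Non-homogeneous couplings and fields.}
Let $\Vcal$ be a finite set with a metric $\rho$, and consider
\[
H(\varphi)=-\sum_{\{u,v\}\subset\Vcal}J_{uv}\,\varphi_u\cdot\varphi_v-\sum_uh_u\varphi^N_u,
\qquad J_{uv}=J_{vu}\geq0,\quad J_{uu}=0,\quad h_u\geq h>0 .
\]
The proof of Lemma \ref{lem:sign} applies with $J_{zz'}$ in place of $\beta$. Identity \eqref{eq:ward} holds with $h_u$ and $J_{uv}$ placed inside the sums, and its left-hand side is then at least $h\Sigma$. The weight $a_u=e^{-c\rho(u,y)}$ satisfies $|a_v-a_u|\leq(e^{c\rho(u,v)}-1)a_u$. So, for every $c>0$ such that
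\[
\max_u\sum_vJ_{uv}\big(e^{c\rho(u,v)}-1\big)\leq\frac h2,
\]
the argument of Section \ref{sect:mainproof} gives $0\leq\langle S^1_xS^1_y\rangle\leq\frac2h\,e^{-c\rho(x,y)}$. On $\mathbb{Z}^d$ such a $c$ exists, independently of the volume, if the couplings are bounded by an exponentially decaying function of the distance. This includes bounded couplings of finite range. Boundary spins aligned with the field are also covered, since they only increase some of the $h_u$.

\paragraph{Truncated models.}
For an integer $k\geq1$, the $k$-truncated Spin $O(N)$ model of \cite[Section 5.2]{LT} replaces the exponential on each edge by its Taylor polynomial $p_k(s):=\sum_{\ell=0}^ks^\ell/\ell!$. Its expectation is
\[
\langle f\rangle^{(k)}:=\frac{\nu(fP)}{\nu(P)},\qquad\text{where}\quad
P:=\prod_{\{u,v\}\in\Ecal}p_k(\beta\,\varphi_u\cdot\varphi_v),\qquad
\nu(f):=\int f\,e^{h\sum_u\varphi^N_u}\,\dd\varphi .
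\]
The next theorem recovers \cite[Theorem 5.1]{LT}, with a rate of order $h^2$ and with constants independent of $k$ and $N$.

\begin{thm}\label{thm:truncated}
For every $k\geq1$, Theorem \ref{thm:main} holds for $\langle\,\cdot\,\rangle^{(k)}$, with $|h|$ replaced by $h\tanh h$ in \eqref{eq:constants}.
\end{thm}

Since $P$ may take negative values, we need a substitute for Lemma \ref{lem:sign}.

\begin{lem}\label{lem:poly}
Let $h>0$ and let $Q$ be a polynomial in the variables $\varphi^i_u$ with non-negative coefficients. Then $\nu(Q)\geq0$, and $0\leq\nu(\varphi^N_vQ)\leq\coth(h)\,\nu(Q)$ for every vertex $v$.
\end{lem}

\begin{proof}
By linearity we may assume that $Q$ is a monomial. The integrals then factorise over the vertices, so it suffices to treat a single spin. If one of its first $N-1$ components has an odd exponent in $Q$, both integrals vanish. Otherwise, put $s:=|\varphi^N|\in[0,1]$ and average over the sign of $\varphi^N$. According to the parity of the exponent of $\varphi^N$ in $Q$, we get
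\begin{align*}
\text{even:}&& \nu(Q)&=\int|Q|\cosh(hs)\,\dd\varphi, & \nu(\varphi^NQ)&=\int|Q|\,s\sinh(hs)\,\dd\varphi,\\
\text{odd:}&& \nu(Q)&=\int|Q|\sinh(hs)\,\dd\varphi, & \nu(\varphi^NQ)&=\int|Q|\,s\cosh(hs)\,\dd\varphi.
\end{align*}
All four integrals are non-negative. In the even case the claim follows from $s\sinh(hs)\leq\cosh(hs)$ and $\coth h\geq1$. In the odd case it follows from $s\tanh h\leq\tanh(hs)$, which holds because $\tanh$ is concave on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truncated}]
Reflecting the last component of every spin, we may assume that $h>0$. Lemma \ref{lem:poly} gives $\nu(P)\geq\nu(1)>0$ and $\langle S^1_xS^1_u\rangle^{(k)}\geq0$. Let $P_{uv}$ be obtained from $P$ by replacing $p_k$ with $p_k'=p_{k-1}$ on the edge $\{u,v\}$. Integrating $D\big(\varphi^1_xP\,e^{h\sum_u\varphi^N_u}\big)$ and using \eqref{eq:edge}, we find
\[
h\sum_ua_u\,\nu(\varphi^1_x\varphi^1_uP)=a_x\,\nu(\varphi^N_xP)+\beta\sum_u\sum_{v\sim u}(a_v-a_u)\,\nu(\varphi^1_x\varphi^1_u\varphi^N_vP_{uv}).
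\]
Both $P_{uv}$ and $P-P_{uv}$ have non-negative coefficients. Hence, by Lemma \ref{lem:poly},
\[
0\leq\nu(\varphi^1_x\varphi^1_u\varphi^N_vP_{uv})\leq\nu(\varphi^1_x\varphi^1_u\varphi^N_vP)\leq\coth(h)\,\nu(\varphi^1_x\varphi^1_uP),
\qquad \nu(\varphi^N_xP)\leq\coth(h)\,\nu(P).
\]
Choose $a$ as in Section \ref{sect:mainproof}, with the new value of $c_0$, insert these bounds into the identity, and divide by $\coth(h)\,\nu(P)$. The result is \eqref{eq:absorb} for $\Sigma=\sum_ua_u\langle S^1_xS^1_u\rangle^{(k)}$, with $h\tanh h$ in place of $|h|$, and we conclude as before.
\end{proof}

\end{document}
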